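\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{result}{Result}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LH}{\mathcal L_H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{The limiting spectral distribution of random Hankel matrices is not smooth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hankel matrices with i.i.d.\ entries of finite variance have a universal limiting spectral distribution $\LH$, which is described only through its moments. Bryc, Dembo and Jiang (2006), who established its existence, predicted that it has a smooth density.

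We show that this is false. There is a $\kappa>0$ such that $\int|x|^{-1-\kappa}\,d\LH<\infty$, while $\limsup_{\eps\to0}\eps^{-2}\LH([-\eps,\eps])\geq1$. Thus the density of eigenvalues vanishes at the origin, at a power rate on average, but cannot be differentiable there. The upper bound follows from an estimate that is uniform in the dimension and holds for complex Gaussian Hankel perturbations of any Hankel matrix. We also obtain results for variance profiles and for the smallest singular value of Gaussian Toeplitz matrices.
\end{abstract}

\section{Introduction}
Let $A_n$ be a real symmetric random matrix of order $n$ with eigenvalues $\lambda_1,\ldots,\lambda_n$. The measure $n^{-1}\sum_i\delta_{\lambda_i}$ is its \emph{empirical spectral distribution} (ESD), and the expectation of this measure is the EESD. A weak limit of either is called a \emph{limiting spectral distribution} (LSD). Two patterns will concern us.

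\medskip\noindent\textbf{Hankel matrix:} This is the matrix
$$H_n=(x_{i+j})_{0\leq i,j<n}=\begin{pmatrix}x_0&x_1&\cdots&x_{n-1}\\x_1&x_2&\cdots&x_n\\\vdots&\vdots&&\vdots\\x_{n-1}&x_n&\cdots&x_{2n-2}\end{pmatrix}.$$

\noindent\textbf{Reverse circulant matrix:} This is the Hankel matrix $RC_n=(x_{(i+j)\bmod n})$, whose input is periodic.

\medskip
For i.i.d.\ input with variance $1$, both matrices have an LSD after scaling by $n^{-1/2}$. Bose, Saha and Sen \cite{BSS} obtained limits for a large class of independent inputs, and identified the partitions that contribute to their moments. For the Hankel matrix, however, the moments say very little about the shape of the limit, even in the i.i.d.\ case. Histograms show two humps with a dip between them, and they led Bryc, Dembo and Jiang \cite[Remark 1.1]{BDJ} to predict a smooth bimodal density. We prove that the dip reaches zero, and that it is too sharp for any density to be differentiable there.

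Section \ref{existing} reviews what is known, and Section \ref{main} states the results. Section \ref{prelim} relates Hankel matrices to Loewner matrices with a random diagonal. Section \ref{growth} contains the main estimate, on the growth of the diagonal blocks of the inverse of such a matrix. The theorems are proved in Section \ref{proofs}. Section \ref{discussion} gives applications and lists what is left open.

\section{Existing results}\label{existing}
In this section $\{x_i\}$ are real and i.i.d.\ with mean $0$ and variance $1$. The eigenvalues of $RC_n$ are explicit. Its LSD was found by Bose and Mitra \cite{BM}; see \cite{BS} for almost sure convergence.

\begin{result}\label{res:rc}
The LSD of $n^{-1/2}RC_n$ has density $|x|e^{-x^2}$.
\end{result}

Bai \cite{Bai} posed the corresponding problem for Hankel and Toeplitz matrices. The Hankel case was solved in \cite[Theorem 1.2]{BDJ}, and other proofs appear in \cite{BS,LW}.

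\begin{result}\label{res:hankel}
The ESD of $n^{-1/2}H_n$ converges weakly, almost surely, to a symmetric law $\LH$ that does not depend on the distribution of $x_0$. This law has unbounded support and is not unimodal. It is determined by its moments, which for Gaussian input are the limits of the moments of the EESD.
\end{result}

The prediction of smoothness in \cite{BDJ} also covers the symmetric Toeplitz matrix $T_n=(x_{|i-j|})$. Sen and Vir\'ag \cite{SV} made progress in that case by passing to the Fourier basis and using a spectral averaging estimate from the theory of random Schr\"odinger operators.

\begin{result}
The LSD of $n^{-1/2}T_n$ has a density bounded by $8$.
\end{result}

They left the Hankel case open. Bogomolny and Giraud \cite{BG} later studied the eigenvalues and eigenvectors of $H_n$ by numerical and heuristic methods. We know of no earlier result showing that the density of eigenvalues vanishes, or fails to be smooth, at the origin.

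\section{Main results}\label{main}
Throughout, $C$ denotes an absolute constant whose value may change. The number $\kappa>0$ below is also an absolute constant, and is the same in all three theorems.

\begin{theorem}\label{thm:law}
The Hankel law has the following properties.
\begin{enumerate}
\item[(a)] $\int|x|^{-1-\kappa}\,d\LH(x)<\infty$. In particular, $\LH([-\eps,\eps])\leq C\eps^{1+\kappa}$ for all $\eps>0$.
\item[(b)] $\limsup_{\eps\to0}\eps^{-2}\LH([-\eps,\eps])\geq1$.
\item[(c)] In no neighbourhood of $0$ does $\LH$ have a density that is differentiable at $0$.
\end{enumerate}
\end{theorem}

The constant in (b) is the one given by the density in Result \ref{res:rc}. The substantial part is (a), which comes from a bound in finite dimension. A \emph{standard complex Gaussian} variable has density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. For i.i.d.\ variables $\zeta_m$ of this kind, put
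$$W_n=n^{-1/2}(\zeta_{i+j})_{0\leq i,j<n}.$$
We write $s_1(A)\geq s_2(A)\geq\cdots$ for the singular values of a matrix $A$, and $\|A\|_p=(\sum_js_j(A)^p)^{1/p}$ for its Schatten norms.

\begin{theorem}\label{thm:finite}
For every $n$ and every non-random complex Hankel matrix $H$ of order $n$,
$$\frac1n\,\E\sum_{j=1}^ns_j(H+W_n)^{-1-\kappa}\leq C.$$
\end{theorem}

This in turn follows from a result on a larger class of matrices. For a vector $v$, let $D_v$ be the diagonal matrix with diagonal $v$.

\medskip\noindent\textbf{Loewner system:} This consists of a finite set $S\subset\mathbb R$ of \emph{sites}, any two of which are at distance at least $1$, a complex matrix $A=A^T$ indexed by $S$, and vectors $a,a'\in\mathbb C^S$ such that
$$(x-y)A_{xy}=a_xa'_y-a'_xa_y\qquad(x,y\in S).$$
No bound is placed on $A$, $a$ or $a'$. With i.i.d.\ standard complex Gaussian variables $z=(z_x)_{x\in S}$, we set
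$$G=G(z)=(A+D_z)^{-1},$$
which exists almost surely. For intervals $I,I'$, the submatrix with rows in $S\cap I$ and columns in $S\cap I'$ is denoted by $G_{II'}$, and $|I|$ is the length of $I$.

\begin{theorem}\label{thm:loewner}
For every Loewner system and every interval $\Lambda$ with $|\Lambda|\geq1$,
$$\E\|G_{\Lambda\Lambda}\|_{1+\kappa}^{1+\kappa}\leq C|\Lambda|.$$
\end{theorem}

The idea of the proof is as follows. Each entry of $G$ is typically at most of order one, so one expects $\|G_{II}\|_2$ to be at most of order $|I|$. We need to improve this by a power of $|I|$. Up to weights, the entries of $G$ are the divided differences of a function. If the growth were linear over many scales, that function would have bounded slope on average. At some scale it would therefore be nearly affine on many intervals $I$, and the corresponding blocks $G_{II}$ would nearly have rank one. A nonlinear change of the Gaussian variables shows that such blocks are rare.

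\section{Preliminaries}\label{prelim}
We use $\|\cdot\|$ for the Euclidean norm and the operator norm. Intervals of sites are closed on the left and open on the right. An interval of integer length $|I|$ thus contains at most $|I|$ sites.

\subsection{The inverse of a Loewner matrix}
Fix a Loewner system. Let $X=\mathrm{diag}(x:x\in S)$, $u=Ga$ and $w=Ga'$. Since $[X,G]=-G[X,A]G$ and $G=G^T$,
\begin{equation}\label{comm}
[X,G]=wu^T-uw^T.
\end{equation}
This is the familiar fact that inversion preserves displacement rank \cite{KKM}. Let $u_I$ be the restriction of $u$ to $I$, and put $\hat u_I=u_I/\|u_I\|$ when $u_I\neq0$. Taking the Hilbert--Schmidt norm of a diagonal block in \eqref{comm} gives
\begin{equation}\label{gram}
2\|u_I\|^2\min_{m\in\mathbb C}\|w_I-mu_I\|^2=\|[X,G]_{II}\|_2^2\leq|I|^2N(I)^2,\qquad N(I):=\|G_{II}\|_2.
\end{equation}
We shall also use the resolvent identity
\begin{equation}\label{resolvent}
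G(z)-G(z')=G(z)D_{z'-z}G(z')=G(z')D_{z'-z}G(z).
\end{equation}
The next bound is of the type used in the fractional moment method \cite{AM}.

\begin{lemma}\label{lem:entry}
For all sites $x,y$ and all $t>0$, we have $\PP(|G_{xy}|>t)\leq6t^{-2}$.
\end{lemma}
\begin{proof}
By the Schur complement formula, $1/G_{xx}-z_x$ does not depend on $z_x$. Hence $\PP(|G_{xx}|>t)\leq t^{-2}$. For $x\neq y$, let $G^{(x)}$ be the inverse of $A+D_z$ with row and column $x$ deleted. Then $G_{xy}^2=G_{xx}(G_{yy}-G^{(x)}_{yy})$. So $|G_{xy}|>t$ forces one of three diagonal entries to exceed $t/\sqrt2$ in modulus.
\end{proof}

For a positive integer $Y$, define
\begin{equation}\label{Phi}
\Phi(Y)=\sup\ \lambda^{3/2}\,\PP(N(I)>\lambda),
\end{equation}
where the supremum is over all Loewner systems, all intervals $I$ of length $Y$ and all $\lambda>0$. Lemma \ref{lem:entry} shows that $\Phi(Y)<\infty$.

\subsection{Complex Gaussian Hankel matrices}
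\begin{lemma}\label{lem:complex}
The measures $(2n)^{-1}\E\sum_j(\delta_{s_j(W_n)}+\delta_{-s_j(W_n)})$ converge weakly to $\LH$.
\end{lemma}
\begin{proof}
Consider circuits $\pi:\{0,\ldots,2k\}\to\{0,\ldots,n-1\}$ with $\pi(0)=\pi(2k)$, and put $t_i=\pi(i-1)+\pi(i)$. For a pair partition $\sigma$ of $\{1,\ldots,2k\}$, let $c_n(\sigma)$ count the circuits with $t_i=t_j$ for all $\{i,j\}\in\sigma$. For real Gaussian input, Wick's formula gives
$$n^{-1}\E\Tr(n^{-1/2}H_n)^{2k}=n^{-k-1}\sum_\sigma c_n(\sigma).$$
It gives the same expression for $n^{-1}\E\Tr(W_nW_n^*)^k$, with the sum restricted to the \emph{symmetric} pair partitions, in which every pair has one odd and one even element.

A circuit counted by $c_n(\sigma)$ is determined by $\pi(0)$ and the $k$ common values of the $t_i$. If $\sigma$ is not symmetric, then $\sum_i(-1)^it_i=0$ is a non-trivial linear relation among these values, so $c_n(\sigma)=O(n^k)$ (compare \cite[Lemma 5.4]{BSS}). The two sequences of moments therefore have the same limits, and Result \ref{res:hankel} applies.
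\end{proof}

Let $\omega=e^{2\pi i/n}$, and let $F=n^{-1/2}(\omega^{kj})_{0\leq k,j<n}$ be the unitary Fourier matrix. The following lemma combines the classical correspondence between Hankel and Loewner matrices \cite{Fiedler} with the standard splitting into a periodic and an antiperiodic part. For a recent use of that splitting in random matrix theory, see \cite{BV}.

\begin{lemma}\label{lem:fourier}
Let $H$ be a non-random complex Hankel matrix. Then
$$\sqrt2\,F(H+W_n)F^T=A+D_z,$$
where the $z_k$ are i.i.d.\ standard complex Gaussian and $A=A^T$ is independent of $z$. Moreover, let $c\in\mathbb R$ be such that the numbers
$$y_k=\frac n\pi\tan\frac{\pi(k-c)}n,\qquad0\leq k<n,$$
are finite. If the index $k$ is identified with the site $y_k$, then every realisation of $A$ is the matrix of a Loewner system.
\end{lemma}
\begin{proof}
For $0\leq m<n$, put $r^\pm_m=(\zeta_m\pm\zeta_{m+n})/\sqrt2$. These $2n$ variables are i.i.d.\ standard complex Gaussian. We have $\sqrt2\,W_n=R^++R^-$, where $R^+$ is the reverse circulant matrix with input $n^{-1/2}r^+$, and $R^-$ is a Hankel matrix depending only on $r^-$. Summing a geometric series gives $FR^+F^T=D_z$ with $z=Fr^+$. So we take $A=F(\sqrt2H+R^-)F^T$.

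Write $\sqrt2H+R^-=(b_{i+j})$. If $\xi^n=\eta^n=1$, then
$$(\xi-\eta)\sum_{\substack{0\leq i,j<n\\i+j=m}}\xi^i\eta^j=\pm(\xi^{m+1}-\eta^{m+1}),$$
with the plus sign for $m<n$ and the minus sign for $m\geq n$. Hence $(\omega^k-\omega^l)A_{kl}=\beta_k-\beta_l$, where $\beta_k=n^{-1}\sum_m\pm b_m\omega^{k(m+1)}$. By the formula for a difference of tangents, $y_k-y_l=d_kd_l(\omega^k-\omega^l)$ for suitable complex numbers $d_k$. The Loewner relation thus holds with $a_k=d_k\beta_k$ and $a'_k=d_k$. The sites are at least $1$ apart because $\tan$ has period $\pi$ and derivative at least $1$.
\end{proof}

\section{Growth of $\Phi$}\label{growth}
\subsection{A change of variables}
We shall move the Gaussian variables in a direction that depends on them, and compare volumes. Deformations of this general kind are used in arguments of Mermin--Wagner type, and for band matrices in \cite{Schenker,CPSS}. Here the direction is chosen to have the largest possible effect on the vector $u_I$.

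Fix a Loewner system and an interval $I$ of integer length. Let $(v,B)$ be one of the pairs
\begin{equation}\label{pairs}
v=u_I,\quad B=G_{II}\qquad\text{or}\qquad v=\frac{u_I}{\ell u_I},\quad B=(\Id-v\ell)G_{II},
\end{equation}
where $\ell$ is a fixed row vector. In both cases \eqref{resolvent} gives, for $z,z'$ that agree outside $I$,
\begin{equation}\label{vdiff}
v(z')-v(z)=-B(z)\,D_{(z'-z)_I}\,v(z').
\end{equation}
(For the second pair, apply $\Id-v(z)\ell$ to the identity for the first pair and divide by $\ell u_I(z')$.) Put $\theta_x=\bar v_x/v_x$ if $x\in I$ and $v_x\neq0$, and put $\theta_x=0$ at all other sites. For $t\in\mathbb C$, define
$$T_tz=z+t\,\theta(z).$$
Diagonal matrices supported on $I$ will also be regarded as matrices indexed by $S\cap I$.

\begin{lemma}\label{lem:move}
Let $b\geq\sqrt{|I|}$, $\tau=1/(20b)$, $0\leq\eps\leq1/16$ and $\rho>0$. Let $\cE,\cF\subset\mathbb C^S$ be Borel sets. Suppose that on $\cE$ the quantities in \eqref{pairs} are defined, $v\neq0$ and $\|B\|_2\leq b$. Suppose also that there are vectors $h(z)\in\mathbb C^S$ such that, for all $z,z'\in\cE$,
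\begin{enumerate}
\item[(i)] $\|(G(z)h(z))_I-\hat u_I(z)\|\leq\eps$;
\item[(ii)] $|h(z)^T(G(z)-G(z'))h(z')|\leq\rho$;
\item[(iii)] $T_tz\in\cF$ whenever $\tau/2\leq|t|\leq\tau$.
\end{enumerate}
Then $\PP(\cE)\leq C(b\rho+\eps^2)^2\,\PP(\cF)$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We first control the overlaps between the sets $T_t\cE$. Suppose that $T_{t_1}z_1=T_{t_2}z_2$, where $z_1,z_2\in\cE$ and $|t_1|,|t_2|\leq\tau$. In this step a subscript $i$ denotes evaluation at $z_i$, and $\hat u_i=\hat u_I(z_i)$. Put
$$d=|t_1-t_2|,\qquad\Delta=D_{z_2-z_1}=t_1D_{\theta_1}-t_2D_{\theta_2}.$$
Then $\|\Delta\|\leq2\tau$, so \eqref{vdiff} gives
\begin{equation}\label{close}
\|v_2-v_1\|\leq b\|\Delta v_2\|\leq\tfrac1{10}\|v_2\|.
\end{equation}
Since $D_{\theta_i}v_i=\bar v_i$,
$$\Delta v_2-(t_1-t_2)\bar v_2=t_1\big(D_{\theta_1}(v_2-v_1)+\bar v_1-\bar v_2\big).$$
By \eqref{close}, the right side has norm at most $\frac1{10}\|\Delta v_2\|$. Therefore
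\begin{equation}\label{Delta}
\|\Delta v_2\|\leq\tfrac{10}9d\|v_2\|,\qquad\|\Delta v_2-(t_1-t_2)\bar v_2\|\leq\tfrac19d\|v_2\|.
\end{equation}
If $d=0$, it follows that $v_1=v_2$, and hence $z_1=z_2$. So each $T_t$ with $|t|\leq\tau$ is injective on $\cE$.

In general, \eqref{close} implies $|v_1^T\bar v_2|\geq0.99\|v_1\|\|v_2\|$. Using \eqref{Delta} and its version with the indices exchanged, we get $|\hat u_1^T\Delta\hat u_2|\geq d/2$ and $\|\Delta\hat u_i\|\leq2d$. Now (i), (ii) and \eqref{resolvent} yield
$$\rho\geq|(G_1h_1)_I^T\,\Delta\,(G_2h_2)_I|\geq\tfrac12d-4\eps d-2\tau\eps^2.$$
Thus $|t_1-t_2|\leq d_0:=4\rho+8\tau\eps^2$.

\smallskip\noindent\textbf{Step 2.} We next compute the Jacobian of $T_t$. Each $v_x$ is a rational function of $z$. After removing a null set from $\cE$, we may assume that those $v_x$ which are not identically zero do not vanish on $\cE$. Then $T_t$ is smooth near $\cE$. It changes only the coordinates $z_x$ with $v_x\not\equiv0$, so we restrict all vectors and matrices to these coordinates.

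Write $v_x=|v_x|e^{i\varphi_x}$ locally, so that $\theta_x=e^{-2i\varphi_x}$. By \eqref{vdiff},
$$d\varphi=-\im(D_v^{-1}BD_v\,dz),\qquad d(T_tz)=dz-2itD_\theta\,d\varphi.$$
The identity $\det(\Id+PQ)=\det(\Id+QP)$ for real linear maps shows that the real Jacobian equals $\det(\Id+2\re(tD_v^{-1}BD_{\bar v}))$, with real parts taken entrywise. Conjugating by $D_{|v|}$ turns this into
$$\det(\Id+K),\qquad K=2\re(tUBU),\qquad U=\mathrm{diag}(e^{-i\varphi_x}).$$
Here $\|K\|_2\leq2\tau b=1/10$. The series for the logarithm gives $\det(\Id+K)\geq\exp(\Tr K-1/100)$.

The Gaussian density at $T_tz$, divided by that at $z$, is $\exp(-2\re(t\,z^*\theta)-|t|^2\|\theta\|^2)$. Also $|t|^2\|\theta\|^2\leq\tau^2|I|\leq1/400$. By injectivity and the change of variables formula, there is a complex function $\Gamma(z)$, not depending on $t$, such that
\begin{equation}\label{volume}
\PP(T_t\cE)\geq\tfrac12\,\E\big[e^{\re(t\Gamma)};\cE\big]\qquad(|t|\leq\tau).
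\end{equation}

\smallskip\noindent\textbf{Step 3.} Integrate \eqref{volume} over the annulus $\tau/2\leq|t|\leq\tau$. By Jensen's inequality, the integral of the right side is at least $\frac38\pi\tau^2\PP(\cE)$. By (iii), each of these sets $T_t\cE$ lies in $\cF$. By Step 1, a given point belongs to $T_t\cE$ for a set of $t$ of area at most $\pi d_0^2$. Hence the integral of the left side is at most $\pi d_0^2\PP(\cF)$. As $d_0/\tau=80b\rho+8\eps^2$, the lemma follows.
\end{proof}

\subsection{Two rare events}
In both applications of Lemma \ref{lem:move} we include in $\cF$ the null set on which $A+D_z$ is singular. The first application says that a block is unlikely to be nearly of rank one.

\begin{lemma}\label{lem:rank}
Let $I$ have integer length, and let $\sqrt{|I|}\leq b\leq\mu/16$. Let $\cE$ be the event that $u_I\neq0$ and
$$\|G_{II}-q\,\hat u_I\hat u_I^T\|_2\leq b\quad\text{for some }q\in\mathbb C\text{ with }|q|\geq\mu.$$
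Then $\PP(\cE)\leq C(b/\mu)^2\,b^{-3/2}\,\Phi(|I|)$.
\end{lemma}
\begin{proof}
We use the second pair in \eqref{pairs}. For $z\in\cE$, put $R=G_{II}-q\hat u_I\hat u_I^T$. Then
$$B=R-\hat u_I\,(\ell R)/(\ell\hat u_I).$$
Let $\ell$ have i.i.d.\ standard complex Gaussian entries. With probability at least $e^{-1}-\frac14>\frac1{10}$ we have both $|\ell\hat u_I|\geq1$ and $\|\ell R\|\leq2b$, and then $\|B\|_2\leq3b$. By Fubini's theorem we can therefore fix $\ell$ so that $\cE'=\cE\cap\{\ell u_I\neq0,\ \|B\|_2\leq3b\}$ satisfies $\PP(\cE')\geq\PP(\cE)/10$.

Apply Lemma \ref{lem:move} to $\cE'$ with $3b$ in place of $b$. Take $h=\overline{\hat u_I}/q$, extended by zero outside $I$. Then $(Gh)_I=\hat u_I+Rh$, so (i) holds with $\eps=b/\mu$. Since $\|(Gh)_I\|\leq2$ and $\|h\|\leq1/\mu$, condition (ii) holds with $\rho=4/\mu$.

Finally, let $G'=G(T_tz)$ with $|t|\leq1/(60b)$. By \eqref{resolvent}, $\|G_{II}\|\leq\|G'_{II}\|(1+|t|\,\|G_{II}\|)$. As $\|G_{II}\|\geq15b$, we obtain $\|G'_{II}\|\geq12b$. So (iii) holds with $\cF=\{N(I)>b\}$, whose probability is at most $b^{-3/2}\Phi(|I|)$.
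\end{proof}

The second application says that a block which is strongly coupled to a larger interval is unlikely to be small.

\begin{lemma}\label{lem:small}
Let $I\subset\Lambda$ have integer lengths. Let $\lambda>0$ and $\sqrt{|I|}\leq b\leq\mu/256$. Let $\cE$ be the event that $u_I\neq0$, $N(\Lambda)\leq\lambda$, $N(I)\leq b$, and some vector $h$ supported in $\Lambda$ satisfies
$$\|h\|^2\leq\frac1{\mu\lambda},\qquad\|(Gh)_I-\hat u_I\|^2\leq\frac b\mu.$$
Then $\PP(\cE)\leq C(b/\mu)^{7/2}\lambda^{-3/2}\,\Phi(|\Lambda|)$.
\end{lemma}
\begin{proof}
We use the first pair in \eqref{pairs}. Conditions (i) and (ii) of Lemma \ref{lem:move} hold with $\eps^2=b/\mu$ and $\rho=2/\mu$. Let $g=(Gh)_I$ and $G'=G(T_tz)$, where $\tau/2\leq|t|\leq\tau$. By \eqref{resolvent},
$$h^T(G-G')h=t\,g^TD_\theta(\Id+tG_{II}D_\theta)^{-1}g.$$
We have $\hat u_I^TD_\theta\hat u_I=1$, $\|g-\hat u_I\|\leq1/16$ and $\|tG_{II}\|\leq1/20$. So the right side has modulus at least $|t|/2\geq1/(80b)$. Consequently
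$$\|G'_{\Lambda\Lambda}\|\geq\frac{\mu\lambda}{80b}-\lambda>\frac{\mu\lambda}{160b}.$$
Lemma \ref{lem:move} gives $\PP(\cE)\leq C(b/\mu)^2\,\PP\big(N(\Lambda)>\mu\lambda/(160b)\big)$, and we finish with \eqref{Phi}.
\end{proof}

\subsection{Linear growth cannot persist}
\begin{proposition}\label{prop:scale}
There is an absolute integer $J\geq2$ such that, for every power of two $Y\geq2^J$,
\begin{equation}\label{recursion}
\Phi(Y)\leq\max\Big\{2^{3J+1}Y^{3/4},\ \frac12\max_{1\leq j\leq J}2^{3j/2}\Phi(2^{-j}Y)\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
We shall choose absolute constants in the order $r_0,c_1,c_2,\beta_0,\delta,r,L,J$. The constants denoted by $C$ do not depend on the last five of these. Suppose that \eqref{recursion} fails for some $Y$.

\smallskip\noindent\textbf{Step 1.} \emph{Normalisation.} Choose a Loewner system, an interval $\Lambda$ of length $Y$ and a number $\lambda_0>0$ such that
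$$\PP(N(\Lambda)>\lambda_0)\geq p_0/2,\qquad\text{where }p_0=\lambda_0^{-3/2}\Phi(Y).$$
Since $p_0\leq2$ and $\Phi(Y)>2^{3J+1}Y^{3/4}$, we have $\lambda_0\geq2^{2J}\sqrt Y$.

From now on we translate and rescale the sites so that $\Lambda=[0,1)$, and we divide $G$ by $\lambda_0$. Identities \eqref{comm} and \eqref{gram} remain valid after rescaling $w$. Call an interval $I\subset\Lambda$ \emph{admissible} if $|I|=2^{-j}$ for some $0\leq j\leq J$. The failure of \eqref{recursion} gives, for admissible $I$ and $t>0$,
\begin{equation}\label{tail}
\PP(N(I)>t|I|)\leq2t^{-3/2}p_0.
\end{equation}
The events in Lemmas \ref{lem:rank} and \ref{lem:small} keep their form in the new units, once $h$ is multiplied by $\lambda_0$. The lower bound required of $b$ is satisfied whenever $b\geq2^{-2J}$. For admissible $I$, the bounds given by Lemma \ref{lem:rank}, and by Lemma \ref{lem:small} with $\lambda=4$, become respectively
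\begin{equation}\label{newunits}
C(b/\mu)^2(|I|/b)^{3/2}p_0\qquad\text{and}\qquad C(b/\mu)^{7/2}p_0.
\end{equation}

By \eqref{Phi}, the event $\cE_0=\{1<N(\Lambda)\leq4\}$ has probability at least $p_0/2-p_0/8$. For $l\geq1$, divide $I$ into $2^l$ equal parts, and let $\mathcal D_l(I)$ be the family of unions of two consecutive parts. Let $N_l(I)$ be the Hilbert--Schmidt norm of the part of $G_{II}$ on which $|x-y|<2^{-l}|I|$. Then
$$N_l(I)\leq\Big(\sum_{I'\in\mathcal D_l(I)}N(I')^2\Big)^{1/2}\leq\Big(\sum_{I'\in\mathcal D_l(I)}N(I')^{4/3}\Big)^{3/4}.$$
Hence, conditionally on any event of probability at least $p_0/4$, \eqref{tail} implies
\begin{equation}\label{moments}
\|N(I)\|_{L^{4/3}}\leq C|I|,\qquad\|N_l(I)\|_{L^{4/3}}\leq C2^{-l/4}|I|,
\end{equation}
provided that the intervals involved are admissible. We can thus fix $r_0$ so that, for $J\geq r_0$, the event $\cE_1=\cE_0\cap\{N_{r_0}(\Lambda)\leq1/2\}$ has probability at least $p_0/4$. Let
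$$\Q=\PP(\,\cdot\mid\cE_1)\leq\frac4{p_0}\,\PP.$$
All expectations and $L^p$ norms in the rest of the proof refer to $\Q$.

Restrict $G,X,u,w$ to $\Lambda$. On $\cE_1$ we have $\|[X,G]\|_2\geq2^{-r_0}\sqrt3/2$, so $u\neq0$. We may multiply $u$ by a positive number while dividing $w$ by the same number, and we may add a multiple of $u$ to $w$. Neither operation changes \eqref{comm} or the vectors $\hat u_I$. By \eqref{gram}, we can therefore arrange that
$$\|u\|=1,\qquad u^T\bar w=0,\qquad\|w\|\geq c_1:=2^{-r_0-1}.$$
Put $\nu(I)=\|u_I\|^2$. This defines a random probability measure on $\Lambda$.

\smallskip\noindent\textbf{Step 2.} \emph{The measure $\nu$ is spread out.} We claim that, for admissible $I$, $\alpha>0$ and $\beta\geq4|I|$,
\begin{equation}\label{coupled}
\Q\big(\nu(I)\geq\alpha|I|,\ N(I)\leq\beta|I|\big)\leq C(\beta/\alpha)^{7/2}.
\end{equation}
Let $s$ be the left endpoint of $I$. Applying \eqref{comm} to $\bar w$ gives
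$$G(X-s)\bar w=\|w\|^2u+(X-s)G\bar w.$$
On the event in \eqref{coupled}, set
$$h=\frac{(X-s)\bar w}{\|w\|^2\sqrt{\nu(I)}},\qquad\mu=\frac{c_1^2\alpha|I|}4,\qquad b=\beta|I|\geq2^{-2J}.$$
Then $\|h\|^2\leq1/(4\mu)$. Since $\|G\|\leq4$, we also have
$$\|(Gh)_I-\hat u_I\|^2\leq\frac{16|I|^2}{c_1^2\nu(I)}\leq\frac{4|I|^2}\mu\leq\frac b\mu.$$
If $b\leq\mu/256$, the claim follows from Lemma \ref{lem:small} and \eqref{newunits}. Otherwise it holds trivially for large $C$.

For $\alpha\geq1$, take $\beta=4\alpha^{7/10}$ and combine \eqref{coupled} with \eqref{tail}. This gives $\Q(\nu(I)\geq\alpha|I|)\leq C\alpha^{-21/20}$. Thus
\begin{equation}\label{nu}
\|\nu(I)\|_{L^{41/40}}\leq C|I|.
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{An interval on which $\nu$ is bounded below.} Enlarge the probability space by a uniform point $\xi\in[0,1)$, independent of $z$ under $\Q$. Let $I_j$ be the dyadic interval of length $2^{-j}$ that contains $\xi$. For $j\leq J$, consider the decreasing events
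$$\cG_j=\{\nu(I_i)\geq|I_i|/2\text{ for all }0\leq i\leq j\}.$$
The maximal dyadic intervals with $\nu(I)<|I|/2$ are disjoint, so they carry at most half of $\nu$. Hence $\E[2^j\nu(I_j);\cG_j]\geq1/2$. By \eqref{nu} and H\"older's inequality, $\Q(\cG_j)\geq2c_2$ for an absolute $c_2>0$.

Given $L$, let $J\geq r_0$ be a multiple of $L$ with $2^LL/J\leq c_2$. There is a non-random $j\leq J-L$ such that $\Q(\cG_j\setminus\cG_{j+L})\leq L/J$. Fix this $j$. Divide $I_j$ into consecutive \emph{cells} $P_1,\ldots,P_{2^L}$ of length $\eta=2^{-j-L}$, and let
$$\cH=\{\nu(P_i)\geq\eta/2\text{ for all }i\}.$$
Both $\cG_j$ and $\cH$ are determined by $(z,I_j)$. On $\cG_j\setminus\cH$, the conditional probability that $\cG_{j+L}$ fails, given $(z,I_j)$, is at least $2^{-L}$. So $\Q(\cG_j\setminus\cH)\leq2^LL/J$, and
\begin{equation}\label{H}
\Q(\cH)\geq c_2.
\end{equation}

\smallskip\noindent\textbf{Step 4.} \emph{At some scale $w/u$ is nearly affine.} This step is a martingale form of quantitative differentiation; compare \cite{Dorronsoro}. On $\cH$, let $m_i$ minimise $\|w_{P_i}-mu_{P_i}\|$. By \eqref{gram},
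\begin{equation}\label{residual}
\|w_{P_i}-m_iu_{P_i}\|^2\leq\eta N(P_i)^2.
\end{equation}
For $P=P_i\cup P_{i+1}$, the minimum of $\|w_P-mu_P\|^2$ is at most $2\eta N(P)^2$, again by \eqref{gram}. By Pythagoras' theorem on each cell, it is at least $\frac\eta4|m_{i+1}-m_i|^2$. Therefore
$$|m_{i+1}-m_i|\leq3N(P_i\cup P_{i+1}).$$
Define a function $f$ on $I_j$ by $f=(m_{i+1}-m_i)/\eta$ on $P_i$ for $i<2^L$, and $f=0$ on the last cell. Off $\cH$, put $f\equiv0$. By \eqref{moments}, $\|f(\xi)\|_{L^{4/3}}\leq C$.

For $k\geq j$, let $f_k=\E[f(\xi)\mid z,I_k]$ be the average of $f$ over $I_k$. Let $r$ be a multiple of $8$, and let $L$ be a multiple of $2r$. Split $f$ according to whether $|f|\leq T$. The part with $|f|>T$ has $L^1$ norm at most $CT^{-1/3}$. The martingale of the other part is bounded by $T$ and has orthogonal increments. So there is a non-random $k$, with $j+L/2\leq k\leq j+L-r$, such that
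\begin{equation}\label{flat}
\E|f_{k+r}-f_k|\leq CT^{-1/3}+T\sqrt{2r/L}\leq2^{-r}.
\end{equation}
The last inequality holds if first $T$ and then $L$ are large enough in terms of $r$ alone.

Write $I=I_k$ and $q=f_k$, and let $s$ be the left endpoint of $I$. Put
$$Z=\frac1{|I|}\sup_{y\in I}\Big|\int_s^y(f-q)\Big|+2^{-r}|q|.$$
Divide $I$ into $2^r$ equal parts $I'$. In the integral, the parts contained in $[s,y)$ are controlled by \eqref{flat}. For the one remaining part we use
$$\E\max_{I'}\int_{I'}|f-q|\leq\Big(\E\sum_{I'}\Big(\int_{I'}|f-q|\Big)^{4/3}\Big)^{3/4}\leq C2^{-r/4}|I|.$$
Thus $\E Z\leq C2^{-r/4}$.

On $\cH$, let $m_*$ be the value of $m_i$ on the first cell of $I$. If the cell $P_i\subset I$ has left endpoint $s_i$, then $m_i-m_*=\int_s^{s_i}f$. As $\eta\leq2^{-r}|I|$, we get $|m_i-m_*-q(x-s)|\leq Z|I|$ for $x\in P_i$. By \eqref{residual}, the vector $w'=w_I-(m_*+q(X-s))u_I$ therefore satisfies
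\begin{equation}\label{affine}
\|w'\|\leq Z|I|\sqrt{\nu(I)}+\sqrt\eta\,N(I).
\end{equation}

\smallskip\noindent\textbf{Step 5.} \emph{The block $G_{II}$ is nearly of rank one.} On $\cH$, let $R=G_{II}-qu_Iu_I^T$. By \eqref{comm},
$$[X,R]=w'u_I^T-u_Iw'^T.$$
Let $l=r/8$. We bound the entries of $R$ with $|x-y|\geq2^{-l}|I|$ using this identity and \eqref{affine}. For the other entries, we bound the two terms of $R$ separately. This gives
\begin{equation}\label{R}
\frac{\|R\|_2}{|I|}\leq2^{l+1}\bigg(Z\,\frac{\nu(I)}{|I|}+2^{-r/2}\sqrt{\frac{\nu(I)}{|I|}}\,\frac{N(I)}{|I|}\bigg)+\frac{N_l(I)}{|I|}+|q|\,\frac V{|I|},
\end{equation}
where $V^2=\sum_{I'\in\mathcal D_l(I)}\nu(I')^2$.

The variables $\nu(I)/|I|$, $N(I)/|I|$ and $|q|$ have expectations at most $C$. By Step 4 and \eqref{moments}, $\E[2^lZ]\leq C2^{-l}$ and $\E N_l(I)\leq C2^{-l/4}|I|$. Bounding the $\ell^2$ norm by the $\ell^{41/40}$ norm and using \eqref{nu}, we also have $\E V\leq C2^{-l/41}|I|$. Now apply Markov's inequality to each of these variables. For any $\delta>0$, we can choose $r$ in terms of $\delta$ alone so that the right side of \eqref{R} exceeds $\delta$ with probability at most $c_2/2$. By \eqref{H},
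\begin{equation}\label{thin}
\Q\big(\nu(I)\geq|I|/2,\ \|G_{II}-q\nu(I)\,\hat u_I\hat u_I^T\|_2\leq\delta|I|\big)\geq c_2/2.
\end{equation}

\smallskip\noindent\textbf{Step 6.} \emph{The contradiction.} Fix $\beta_0>0$ so that the right side of \eqref{coupled}, with $\alpha=1/2$ and $\beta=2\beta_0$, is at most $c_2/4$. Let $\delta\leq\beta_0/16$, and take $L$ so large that also $2^{-L/2}\leq\delta$. Then $|I|\leq\delta$, so $2\beta_0\geq4|I|$ and $\delta|I|\geq2^{-2J}$.

Since $I$ is independent of $z$, estimates for fixed intervals apply to it. By \eqref{coupled}, the event in \eqref{thin} holds together with $N(I)>2\beta_0|I|$ with probability at least $c_2/4$. When this happens, $|q|\nu(I)\geq\beta_0|I|$. So the event of Lemma \ref{lem:rank} occurs with $\mu=\beta_0|I|$ and $b=\delta|I|$. By \eqref{newunits},
$$c_2/4\leq C(\delta/\beta_0)^2\delta^{-3/2}=C\beta_0^{-2}\delta^{1/2}.$$
This is false for a sufficiently small absolute $\delta$. That choice determines $r$, $L$ and $J$, and proves the proposition.
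\end{proof}

\section{Proofs of the theorems}\label{proofs}
With $J$ as in Proposition \ref{prop:scale}, we take $\kappa=1/(3J)$ and write $p=1+\kappa$.

\subsection{Proof of Theorem \ref{thm:loewner}}
\textbf{Step 1.} Put $\phi_k=2^{-3k/2}\Phi(2^k)$. These numbers are finite. For $k\geq J$, \eqref{recursion} reads
$$\phi_k\leq\max\Big\{2^{3J+1}2^{-3k/4},\ \tfrac12\max_{1\leq j\leq J}\phi_{k-j}\Big\}.$$
By induction, $\phi_k\leq C2^{-k/J}$. Since $p<3/2$, integrating the tail bound in \eqref{Phi} gives
\begin{equation}\label{sublinear}
\E N(I)^p\leq C\Phi(|I|)^{2p/3}\leq C|I|^{p-2p\kappa}\leq C|I|^{1-\kappa}\qquad(|I|=1,2,4,\ldots).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We pass to the Schatten norm by a dyadic decomposition, as in the theory of Hankel operators \cite{Peller}. Enlarging $\Lambda$, we may assume that $|\Lambda|\geq2$ is a power of two. Call an ordered pair $(I,I')$ of dyadic subintervals of $\Lambda$, of the same length $d$, \emph{separated} if they are neither equal nor adjacent but their parents are equal or adjacent. Every ordered pair of distinct sites lies in exactly one such $I\times I'$, and this has $d\geq1/2$.

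Let $(I,I')$ be separated, let $c$ be the centre of $I$, and let $\tilde I\supset I\cup I'$ be an interval of length $4d$. By \eqref{comm}, $[X,G]_{II'}$ has rank at most $2$. Its trace norm is therefore at most $4\sqrt2\,d\,N(\tilde I)$. For $x\in I$ and $y\in I'$,
$$\frac1{y-x}=\sum_{m\geq0}\frac{(x-c)^m}{(y-c)^{m+1}},\qquad|x-c|\leq\frac d2,\qquad|y-c|\geq\frac{3d}2.$$
Thus $G_{II'}$ is a sum of copies of $[X,G]_{II'}$, each multiplied on both sides by diagonal matrices. The products of the norms of these diagonal matrices add up to at most $1/d$. Hence
$$\|G_{II'}\|_p\leq\|G_{II'}\|_1\leq6N(\tilde I).$$

Let $G^{[d]}$ be the part of $G_{\Lambda\Lambda}$ on the separated pairs of length $d$. In such a pair, $I'$ is a translate of $I$ by $\pm2d$ or $\pm3d$. For each of the four translations, the blocks have disjoint rows and disjoint columns. So \eqref{sublinear} gives
$$\E\|G^{[d]}\|_p^p\leq C\,\frac{|\Lambda|}d\,d^{1-\kappa}=C|\Lambda|\,d^{-\kappa}.$$
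For the diagonal, Lemma \ref{lem:entry} gives $\E\sum_{x\in S\cap\Lambda}|G_{xx}|^p\leq C|\Lambda|$. Summing over $d=\frac12,1,2,\ldots$ by Minkowski's inequality proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:finite}}
By Lemma \ref{lem:fourier}, it is enough to show that $\E\|G\|_p^p\leq Cn$ for $G=(A+D_z)^{-1}$, conditionally on $A$. Regard the indices as points of the circle $\mathbb R/n\mathbb Z$, and cut the circle into four equal arcs. This divides $G$ into at most sixteen blocks.

Any two of the arcs lie in a common arc of length $3n/4$. So we can choose $c$ in Lemma \ref{lem:fourier} such that both are within circular distance $2n/5$ of $c$. Since $\tan(2\pi/5)<\pi$, the corresponding sites belong to $\Lambda=[-n,n)$. Each block is thus a submatrix of $G_{\Lambda\Lambda}$ for some Loewner system. Theorem \ref{thm:loewner} and Minkowski's inequality complete the proof.\qed

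\subsection{Proof of Theorem \ref{thm:law}}
\textbf{Part (a).} Lemma \ref{lem:complex} and Theorem \ref{thm:finite} with $H=0$ give $\int\min(|x|^{-p},T)\,d\LH\leq C$ for every $T$. Let $T\to\infty$. The bound on $\LH([-\eps,\eps])$ follows by Markov's inequality.

\smallskip\noindent\textbf{Part (b).} Write $W=W_n=n^{-1/2}\sum_m\zeta_mE_m$, where $(E_m)_{ij}=\mathbf1_{\{i+j=m\}}$. For $\eta>0$, let $M=(WW^*+\eta^2)^{-1}$. Since $W=W^T$, we have $(W^*W+\eta^2)^{-1}=\overline M$. Hence
$$\frac{\partial}{\partial\bar\zeta_m}(W^*M)=n^{-1/2}(\Id-W^*MW)E_mM=n^{-1/2}\eta^2\,\overline ME_mM.$$
Gaussian integration by parts gives
\begin{equation}\label{ward}
n-\eta^2\,\E\Tr M=\E\Tr(WW^*M)=\frac{\eta^2}n\sum_m\E\Tr(E_m\overline ME_mM).
\end{equation}
By the Cauchy--Schwarz inequality on each diagonal of $M$,
$$\sum_m\Tr(E_m\overline ME_mM)=\sum_{|d|<n}\Big|\sum_iM_{i+d,i}\Big|^2\leq n\Tr M^2.$$
Divide \eqref{ward} by $n$ and let $n\to\infty$. Lemma \ref{lem:complex} yields
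\begin{equation}\label{sumrule}
1\leq\int\frac{\eta^2}{x^2+\eta^2}\,d\LH(x)+\int\frac{\eta^2}{(x^2+\eta^2)^2}\,d\LH(x).
\end{equation}
By (a), the first integral tends to $0$ with $\eta$. The second equals
$$\int_0^\infty\frac{4\eta^2x^3}{(x^2+\eta^2)^3}\cdot\frac{\LH([-x,x])}{x^2}\,dx.$$
The first factor in this integrand is a probability density on $(0,\infty)$ that concentrates at $0$ as $\eta\to0$. The second factor is at most $x^{-2}$. Thus \eqref{sumrule} implies (b).

\smallskip\noindent\textbf{Part (c).} Suppose that $f$ is a density of $\LH$ near $0$ and is differentiable at $0$. Then
$$\LH([-\eps,\eps])=2f(0)\eps+o(\eps^2).$$
Part (a) forces $f(0)=0$, and this contradicts (b).\qed

\section{Discussion}\label{discussion}
\subsection{Matrices with a variance profile}
Let $\sigma:[0,2]\to(0,\infty)$ be continuous, with minimum $\sigma_-$ and maximum $\sigma_+$. Let $\mathcal L_\sigma$ be the LSD of the Hankel matrix with input $n^{-1/2}\sigma(m/n)x_m$, where the $x_m$ are i.i.d.\ standard real Gaussian. These are among the limits studied in \cite[Section 7.2]{BSS}. We claim that
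$$\int|x|^{-1-\kappa}\,d\mathcal L_\sigma(x)\leq C\sigma_-^{-1-\kappa},\qquad\limsup_{\eps\to0}\eps^{-2}\mathcal L_\sigma([-\eps,\eps])\geq\sigma_+^{-2}.$$
In particular, none of these laws has a density that is differentiable at $0$.

Bounded weights do not affect the proof of Lemma \ref{lem:complex}, so we may replace $x_m$ by $\zeta_m$. The resulting matrix is distributed as $\sigma_-(H+W_n)$, with a Gaussian Hankel matrix $H$ independent of $W_n$. The first bound now follows from Theorem \ref{thm:finite}, applied conditionally on $H$.

For the second bound, the $m$-th term in \eqref{ward} acquires the factor $\sigma(m/n)^2$. That term is non-negative, because $E_m\overline ME_m$ and $M$ are positive semidefinite. So \eqref{sumrule} holds for $\mathcal L_\sigma$ with its last integral multiplied by $\sigma_+^2$.

\subsection{Toeplitz matrices and the smallest singular value}
Reversing the order of the rows turns a Hankel matrix into a non-symmetric Toeplitz matrix with the same singular values. Theorem \ref{thm:law} therefore also describes the limiting singular value distribution of $n^{-1/2}(x_{i-j})$ near $0$; see \cite[Remark 1.2]{BDJ}. In finite dimension, Theorem \ref{thm:finite} and Markov's inequality give
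$$\PP\big(s_n(H+W_n)\leq t\,n^{-1/(1+\kappa)}\big)\leq Ct^{1+\kappa}\qquad(t>0)$$
for every Hankel matrix $H$, and likewise for Toeplitz matrices.

For comparison, a matrix with $n^2$ independent complex Gaussian entries of variance $1/n$ has smallest singular value of order $n^{-1}$ \cite{Edelman}. So the Hankel or Toeplitz pattern increases the smallest singular value by a power of $n$. Earlier work on inverses of random Toeplitz matrices includes \cite{PQ} and, for rectangular matrices, \cite{OK}.

\subsection{What remains open}
Let $\kappa_*$ be the supremum of all $\kappa$ for which $\int|x|^{-1-\kappa}\,d\LH<\infty$. Theorem \ref{thm:law} shows that $0<\kappa_*\leq1$. The lower bound produced by the proof is very small, and we have not determined $\kappa_*$.

Our statements about $\LH$ concern the measure itself, and do not assume or establish that it has a density. We have not addressed smoothness away from the origin. If a continuous density exists, then it vanishes at $0$, which accounts for the two humps in the simulations of \cite{BDJ}. Whether there are exactly two modes is not decided here.

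\end{document}
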